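\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{The Menger curve is a broom, and planar brooms are fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A broom is a 1-dimensional continuum covered by arcs that share one end-point and are otherwise disjoint. Vejnar recently found brooms that are not fans. We prove that the Menger curve is a broom, so every 1-dimensional separable metrizable space embeds in a broom. We also prove that a broom lying in a surface is a fan, and that there is a broom with the fixed point property that is not a fan. This answers the three questions left open by Vejnar.
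\end{abstract}

\section{Introduction}

It follows from the work of Borsuk \cite{Borsuk} that a fan is 1-dimensional and is covered by arcs that start at its branching point and have no other point in common. Borsuk later gave the name \textbf{broom} to 1-dimensional continua with such a cover \cite{BorsukBrooms}. Whether all brooms are fans was asked in \cite[Problem 3.4]{phans}, where sufficient conditions were found; see also \cite{Lipham}.

Vejnar \cite{Vejnar} showed that the answer is negative. His main theorem embeds a continuum $T$ in a broom, provided that $T$ is the image of the Cantor set under an at most 2-to-1 map with only countably many two-point fibers. To our knowledge, this is the strongest embedding theorem for brooms so far. It applies to the Sierpi\'nski triangle, but not to the Sierpi\'nski carpet, the pseudo-arc or the Menger curve (see Remark \ref{remarkscope}). The same paper leaves three questions open.

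\begin{question}[Vejnar \cite{Vejnar}]\label{questions}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item Can one broom have two different covers by arcs of the above kind?
\item Must a broom in the plane be a fan?
\item Can a broom other than a fan have the fixed point property?
\end{enumerate}
\end{question}

Our main result replaces the hypothesis on $T$ by the necessary condition $\dim T\leq 1$. In fact, a single well-known broom serves for all $T$.

\begin{theorem}\label{thmmenger}
Let $M$ be the Menger curve and let $t\in M$. Then there is a family $\mathcal L$ of continuum many arcs in $M$ such that
\begin{itemize}[noitemsep]
\item $M=\bigcup\mathcal L$,
\item all members of $\mathcal L$ have $t$ as an end-point,
\item distinct members of $\mathcal L$ have only $t$ in common.
\end{itemize}
Moreover, there are $2^{\mathfrak c}$ such families.
\end{theorem}

The last sentence answers Question \ref{questions}(a). Since $M$ contains a copy of every separable metrizable space of dimension at most one (see \cite[Section 1.11]{EngelkingDim}), we obtain a complete description of the subspaces of brooms.

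\begin{corollary}
A space embeds in a broom if and only if it is separable, metrizable and at most 1-dimensional.
\end{corollary}

The Menger curve lies in $\mathbb R^3$. The next theorem shows that nothing similar happens in a 2-dimensional ambient space, and answers Question \ref{questions}(b).

\begin{theorem}\label{thmsurface}
Every broom that embeds in a surface is a fan. In particular, every planar broom is a fan.
\end{theorem}

All the brooms in the main theorem of \cite{Vejnar} contain simple closed curves, and so does $M$. Our third result shows that these curves can be avoided.

\begin{theorem}\label{thmfpp}
Let $T$ be a compact metrizable space of dimension at most one that contains no arc. Then $T$ embeds in a broom that contains no simple closed curve and has the fixed point property.
\end{theorem}

Subcontinua of fans are arc-wise connected. Taking the pseudo-arc for $T$, we therefore get an answer to Question \ref{questions}(c).

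\begin{corollary}
There is a broom with the fixed point property that is not a fan.
\end{corollary}

The three theorems are proved independently of each other. The proofs of Theorems \ref{thmmenger} and \ref{thmsurface} do not use the construction from \cite{Vejnar}. The proof of Theorem \ref{thmfpp} builds on it, in a way described at the start of Section \ref{sectionfpp}.

\section{Preliminaries}

We write $\omega=\{0,1,\dots\}$ and $\mathbb N=\omega\setminus\{0\}$, and $\mathfrak c$ is the cardinality of $\mathbb R$. All maps are continuous unless they are called functions. For continua we follow \cite{Nadler}. Recall that a dendroid is an arc-wise connected continuum in which any two subcontinua have connected intersection. It is a fan if exactly one of its points is the top of a simple triod. By a surface we mean a compact connected 2-manifold without boundary.

\begin{definition}
A \textbf{system of legs} with \textbf{top} $t$ in a space $X$ is a cover $\mathcal L$ of $X$ by arcs, each having $t$ as an end-point, such that $K\cap L=\{t\}$ whenever $K,L\in\mathcal L$ are distinct. The members of $\mathcal L$ are called legs. A \textbf{broom} is a 1-dimensional continuum that has a system of at least three legs.
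\end{definition}

A compact metric space $X$ has the \textbf{disjoint arcs property} if any two maps $[0,1]\to X$ can be uniformly approximated by maps with disjoint images. The Menger curve is a Peano continuum with this property \cite{Bestvina}.

We use the following facts on the dimension of separable metrizable spaces. For the first three see \cite[Section 1.5]{EngelkingDim}, and for the last one see \cite[Theorem VI 4]{HW}.
\begin{enumerate}[label=(D\arabic*),noitemsep]
\item A countable union of closed sets of dimension at most $n$ has dimension at most $n$.
\item If $\dim K\leq 0$ and $\dim X\leq 1$, then $\dim (K\times X)\leq 1$.
\item If $\dim X\leq 1$ and $F^0,F^1\subseteq X$ are disjoint closed sets, then $X$ is the union of closed sets $A^0,A^1$ with $A^0\cap F^1=\emptyset=A^1\cap F^0$ and $\dim(A^0\cap A^1)\leq 0$.
\item If $\dim X\leq 1$, then every map from a closed subset of $X$ to the circle $S^1$ extends over $X$.
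\end{enumerate}

The fixed point statement in the next lemma is a special case of a theorem of Young \cite{Young}. We include a direct proof.

\begin{lemma}\label{lemmanocircle}
Let $X$ be a broom with a system of legs $\mathcal L$ and top $t$. Then $X$ contains no simple closed curve if and only if every arc in $X\setminus\{t\}$ lies in a leg. In this case, $t$ is the only top of a simple triod in $X$, and $X$ has the fixed point property.
\end{lemma}

\begin{proof}
If an arc in $X\setminus\{t\}$ joins points of two different legs, then these points are also joined by an arc through $t$. The union of the two arcs contains a simple closed curve.

Conversely, suppose that every arc in $X\setminus\{t\}$ lies in a leg. Then so does every arc-wise connected subset of $X\setminus\{t\}$. If $S$ were a simple closed curve in $X$, then $S\setminus\{t\}$, and hence $S$, would lie in a leg, which is absurd. A simple triod with top different from $t$ would contain a simple triod missing $t$, and is excluded for the same reason. The point $t$ is the top of a simple triod, since there are three legs.

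Finally, let $g:X\to X$ be a map and let $L$ be a leg containing $g(t)$. The set $G=\{x\in L: g(x)\in L\setminus\{t\}\}$ is open in $L$, because a small interval around a point of $G$ has an arc-wise connected image that misses $t$. Define $h:L\to L$ by $h=g$ on $L\cap g^{-1}(L)$ and $h=t$ on $L\setminus G$. These two closed sets cover $L$ and the definitions agree on their intersection. Thus $h$ is continuous and has a fixed point $x$. If $g(x)\notin L$, then $x=h(x)=t$, contrary to $g(t)\in L$. Hence $g(x)=h(x)=x$.
\end{proof}

\section{Proof of Theorem \ref{thmmenger}}\label{sectionmenger}

We prove the theorem for an arbitrary nondegenerate Peano continuum $X$ with the disjoint arcs property and an arbitrary $t\in X$. First we find continuum many disjoint sets, through each of which every point of $X$ can be reached from $t$. Then we select the legs by a recursion of length $\omega$.

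\subsubsection*{Notation}

Let $C=\{0,1\}^\omega$. By \cite{Bing}, $X$ has a compatible convex metric $d$, and we may assume that its diameter is at most $1$. Any two points $x,y\in X$ are then joined by a path of diameter $d(x,y)$. Put $V_0=\{t\}$, and for $k\in\mathbb N$ choose a finite set $V_k\subseteq X$ such that every point of $X$ is at distance at most $2^{-k}$ from $V_k$.

\subsubsection*{The tree $\Gamma$ and the map $F$}

The vertices of $\Gamma$ are the sequences $(v_0,\dots,v_n)$, $n\in\omega$, with $v_k\in V_k$ and $d(v_{k-1},v_k)\leq 2^{2-k}$ for $1\leq k\leq n$. Each vertex is joined to each of its one-term extensions by an edge of length one. Thus $\Gamma$ is a locally finite metric tree with root $\rho=(t)$.

Let $F:\Gamma\to X$ send each vertex to its last term, and send the edge from $(v_0,\dots,v_{n-1})$ to $(v_0,\dots,v_n)$ to a path of diameter $d(v_{n-1},v_n)$. Given $x\in X$, we can choose $v_k\in V_k$ with $d(v_k,x)\leq 2^{-k}$ for all $k\in\omega$. These points determine an infinite branch of $\Gamma$ along which $F$ converges to $x$.

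\subsubsection*{The function space $\mathcal M$}

Let $\mathcal M$ consist of all maps $g:\Gamma\to X$ such that $g(\rho)=t$ and $d(g(y),F(y))\to0$ as the distance from $y$ to $\rho$ tends to infinity. With the supremum metric, $\mathcal M$ is a nonempty complete metric space.

For $g\in\mathcal M$ put $D(g)=g(\Gamma)\setminus\{t\}$. Let $x\in X\setminus\{t\}$. Along the branch found above, $g$ also converges to $x$, so it extends to a path from $t$ to $x$. Hence
\begin{equation}\label{eqreach}
D(g)\cup\{t,x\}\ \text{ contains an arc from $t$ to $x$.}
\end{equation}
In particular, $|D(g)|=\mathfrak c$.

Fix a countable cover $\mathcal E$ of $\Gamma\setminus\{\rho\}$ by arcs, each of which lies in an edge and misses $\rho$. For $E,E'\in\mathcal E$ consider the open set
\[
O(E,E')=\{(g,h)\in\mathcal M^2: g(E)\cap h(E')=\emptyset\}.
\]

\subsubsection*{The sets $O(E,E')$ are dense}

Let $g\in\mathcal M$, $E\in\mathcal E$ and $\varepsilon>0$. We claim that every map $\alpha:E\to X$ at distance less than $\varepsilon$ from $g|E$ extends to some $g'\in\mathcal M$ at distance at most $3\varepsilon$ from $g$.

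For each end-point $y$ of $E$, and each of the finitely many directions at $y$ leading out of $E$, take a short segment $[y,y']$ in that direction. We choose these segments so that the sets $(y,y']$ are pairwise disjoint and contain no vertex and no point of $E$, and so that each $g([y,y'])$ has diameter less than $\varepsilon$. Then $d(\alpha(y),g(y'))<2\varepsilon$. Let $g'$ be equal to $\alpha$ on $E$, to a path from $\alpha(y)$ to $g(y')$ of diameter less than $2\varepsilon$ on each $[y,y']$, and to $g$ elsewhere. This proves the claim.

Now let $(g,h)\in\mathcal M^2$. By the disjoint arcs property, $g|E$ and $h|E'$ can be approximated by maps with disjoint images. Extending them by the claim, we get pairs in $O(E,E')$ arbitrarily close to $(g,h)$.

\subsubsection*{The disjoint sets $D_c$}

This step is the standard proof of Mycielski's theorem \cite{Mycielski}. Enumerate the sets $O(E,E')$ and let $O_n$ be the intersection of the first $n$ of them. It is dense and open. By induction on $n$, choose nonempty open sets $U_s\subseteq\mathcal M$, $s\in\{0,1\}^n$, of diameter at most $2^{-n}$, such that
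\begin{itemize}[noitemsep]
\item $\overline{U_s}\subseteq U_r$ whenever $s$ is a proper extension of $r$,
\item $U_s\times U_{s'}\subseteq O_n$ for distinct $s,s'\in\{0,1\}^n$.
\end{itemize}
The second condition is achieved by shrinking the sets of level $n$ once for each ordered pair $(s,s')$.

For $c\in C$, let $g_c$ be the unique point of $\bigcap_n U_{c|n}$ and put $D_c=D(g_c)$. If $c\neq c'$, then $(g_c,g_{c'})\in O_n$ for all large $n$, so this pair belongs to every $O(E,E')$. Therefore the sets $D_c$, $c\in C$, are pairwise disjoint subsets of $X\setminus\{t\}$.

\subsubsection*{The family of arcs $\mathcal L$}

Split $C$ into sets $C_n$, $n\in\omega$, each of cardinality $\mathfrak c$. Put
\[
X_n=\bigcup_{c\in C_n}D_c\quad(n\in\mathbb N),\qquad
X_0=X\setminus\Bigl(\{t\}\cup\bigcup_{n\in\mathbb N}X_n\Bigr).
\]
The sets $X_n$, $n\in\omega$, partition $X\setminus\{t\}$. Each has cardinality $\mathfrak c$, since $X_0$ contains $D_c$ for $c\in C_0$. Fix injective functions $j_n:X_n\to C_{n+1}$. For $x\in X_n$, use \eqref{eqreach} to choose an arc $L_x$ from $t$ to $x$ with
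\[
L_x\setminus\{t,x\}\subseteq D_{j_n(x)}\subseteq X_{n+1}.
\]
Define
\[
N_0=X_0,\qquad N_{n+1}=X_{n+1}\setminus\bigcup_{x\in N_n}L_x,\qquad
\mathcal L=\Bigl\{L_x: x\in\bigcup_{n\in\omega}N_n\Bigr\}.
\]

\subsubsection*{The family $\mathcal L$ is a system of legs}

Every point $x\in N_n$ lies on $L_x\in\mathcal L$, and every point of $X_{n+1}\setminus N_{n+1}$ lies on $L_y$ for some $y\in N_n$. Hence $\mathcal L$ covers $X$.

Let $x\in N_m$ and $y\in N_n$ be distinct. The sets $L_x\setminus\{t,x\}$ and $L_y\setminus\{t,y\}$ lie in different sets $D_c$, so they are disjoint. If $x\in L_y$, then $x\in X_{n+1}$, so $m=n+1$, which contradicts the definition of $N_{n+1}$. By symmetry $y\notin L_x$. Thus $L_x\cap L_y=\{t\}$. Also $|\mathcal L|=\mathfrak c$, since $|N_0|=\mathfrak c$.

\subsubsection*{There are $2^{\mathfrak c}$ systems of legs}

For $x\in X_0$, the arc $L_x$ is the only member of $\mathcal L$ containing $x$, and it determines $j_0(x)$. So the $2^{\mathfrak c}$ possible choices of $j_0$ give pairwise different families. There cannot be more, as $X$ contains only $\mathfrak c$ arcs. \qed

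\section{Proof of Theorem \ref{thmsurface}}\label{sectionsurface}

Let $\Sigma$ be a surface and let $X\subseteq\Sigma$ be a broom with a system of legs $\mathcal L$ and top $t$. Note that $X\neq\Sigma$. We show that every map $X\to S^1$ is inessential, by cutting a minimal counterexample along two legs. The facts on lifts used below go back to Eilenberg, and the cutting step is modeled on Janiszewski's theorem (see \cite{Kuratowski} for both).

\subsubsection*{Facts about surfaces}

Let $U\subseteq\Sigma$ be a connected open set. A point $x\in\partial U$ is \textbf{accessible} from $U$ if it is an end-point of an arc contained in $U\cup\{x\}$. Such points are dense in $\partial U$. We use the following classical facts.
\begin{enumerate}[label=(S\arabic*),noitemsep]
\item A finite tree in $\Sigma$ has connected complement.
\item If a simple closed curve $J\subseteq\Sigma$ represents zero in $H_1(\Sigma;\mathbb Z_2)$, then $\Sigma\setminus J$ has exactly two components, and $J$ is the boundary of both.
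\item If finitely many arcs have a common end-point $o$ and are disjoint near $o$ except for $o$ itself, then there is a disk centered at $o$ that meets each of them in a radius.
\item If $x_1,\dots,x_m\in\partial U$ are distinct and accessible from $U$, then there are a point $o\in U$ and arcs $A_i\subseteq U\cup\{x_i\}$ from $o$ to $x_i$, any two of which meet only in $o$.
\end{enumerate}
The first two follow from Alexander--Lefschetz duality with coefficients in $\mathbb Z_2$. The last two follow from the Schoenflies theorem, which implies that finite graphs in a surface are tame (see \cite{Moise}). For (S4), draw the arcs one at a time: start at $x_i$, head for $o$ inside $U$, and on approaching an earlier arc run alongside it to $o$.

\subsubsection*{Lifts}

Fix a map $g:X\to S^1$. We say that $g$ \textbf{lifts} on $G\subseteq X$ if $g|G=e^{i\varphi}$ for some map $\varphi:G\to\mathbb R$.
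\begin{enumerate}[label=(L\arabic*),noitemsep]
\item If $g$ lifts on a closed set, then it lifts on a neighborhood of that set in $X$.
\item If $g$ lifts on each of two closed sets with connected intersection, then it lifts on their union.
\item The map $g$ lifts on every finite union of legs.
\end{enumerate}
For (L1), extend $\varphi$ over $X$ and note that $ge^{-i\varphi}$ is close to $1$ near the set. For (L2), note that the two lifts differ by a constant on the intersection. Since $g$ lifts on every arc, (L3) follows from (L2).

\subsubsection*{The minimal set $G$}

Suppose that $g$ does not lift on $X$. Call a set \textbf{bad} if it is compact, it is a union of legs, and $g$ does not lift on it.

Consider a nonempty chain of bad sets. Every neighborhood of its intersection contains a member of the chain. By (L1), $g$ does not lift on the intersection. The intersection is either $\{t\}$ or a union of legs, and the first option is now excluded, so it is bad. By Zorn's lemma there is a minimal bad set $G$. Let $U$ be a component of $\Sigma\setminus G$. Then $\partial U\subseteq G$.

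\subsubsection*{Infinitely many legs are accessible from $U$}

We claim that infinitely many legs contained in $G$ have a point other than $t$ that is accessible from $U$. Otherwise there is a nonempty finite union of legs $\Gamma\subseteq G$ that contains all accessible points, and therefore contains $\partial U$. Then $U$ is open and closed in $\Sigma\setminus\Gamma$. By (S1), $U=\Sigma\setminus\Gamma$. This gives $G=\Gamma$, contrary to (L3).

\subsubsection*{The simple closed curve $J$}

Let $m=3\,|H_1(\Sigma;\mathbb Z_2)|+1$. Choose distinct legs $L_1,\dots,L_m\subseteq G$ and points $x_i\in L_i\setminus\{t\}$ accessible from $U$. Take $o$ and $A_i$ as in (S4). Let $\Theta_i$ be the union of $A_i$ and the subarc of $L_i$ from $x_i$ to $t$. The sets $\Theta_i$ are arcs from $o$ to $t$, and any two of them meet exactly in $\{o,t\}$.

Regard these arcs as chains modulo $2$. By the choice of $m$, four of the cycles $\Theta_1+\Theta_i$, $1\leq i\leq m$, have the same homology class. Any two of the four corresponding arcs form a simple closed curve that represents zero in $H_1(\Sigma;\mathbb Z_2)$. Take a disk for these four arcs as in (S3), and renumber so that they are $\Theta_1,\Theta_2,\Theta_3,\Theta_4$ in their cyclic order around $o$.

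Put $J=\Theta_1\cup\Theta_3$. This curve divides the disk into two sectors. By (S2), the point $o$ is in the boundary of both components of $\Sigma\setminus J$, so the two sectors lie in different components. Consequently, the connected sets $\Theta_2\setminus\{o,t\}$ and $\Theta_4\setminus\{o,t\}$ lie in different components of $\Sigma\setminus J$. Call these components $V_2$ and $V_4$. Then $x_2\in V_2$ and $x_4\in V_4$.

\subsubsection*{Cutting $G$ along $J$}

For $k\in\{2,4\}$ put
\[
G_k=(G\cap V_k)\cup L_1\cup L_3.
\]
Since $G\cap J\subseteq L_1\cup L_3$, both sets are compact and their union is $G$. Their intersection is the arc $L_1\cup L_3$.

If $L\subseteq G$ is a leg other than $L_1$ and $L_3$, then $L\setminus\{t\}$ is connected and misses $J$, so it lies in $V_2$ or in $V_4$. Hence $G_2$ and $G_4$ are unions of legs. They are proper subsets of $G$, because $x_4\notin G_2$ and $x_2\notin G_4$. By minimality, $g$ lifts on both of them. By (L2), it lifts on $G$, a contradiction.

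We have proved that every map $X\to S^1$ lifts on $X$.

\subsubsection*{The continuum $X$ is a fan}

Suppose that $A,B\subseteq X$ are continua and that $A\cap B$ is disconnected. Choose a map $u:A\cup B\to[0,\pi]$ with $u(A\cap B)=\{0,\pi\}$. Define $g=e^{iu}$ on $A$ and $g=e^{-iu}$ on $B$, and extend $g$ over $X$ by (D4). Write $g=e^{i\varphi}$ with $\varphi:X\to\mathbb R$ continuous. Then $\varphi-u$ is constant on $A$ and $\varphi+u$ is constant on $B$. So $u$ is constant on $A\cap B$, a contradiction.

Thus $X$ is a dendroid. In particular, it contains no simple closed curve, and it is a fan by Lemma \ref{lemmanocircle}. The planar case follows by taking $\Sigma=S^2$. \qed

\section{Proof of Theorem \ref{thmfpp}}\label{sectionfpp}

Three ideas in this section are taken from \cite[Section 3]{Vejnar}. A leg that reaches a double point of a parametrization continues along the second fiber over that point. An auxiliary block is made by identifying one fiber with the base. Copies of this block are attached repeatedly, along a tree of indices. We add two things. Every second fiber is interrupted by a pseudo-arc, so that no loop closes up. Also, the double points are treated in countably many compact families, so there may be uncountably many of them.

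\subsubsection*{Notation}

Enlarging $T$ by finitely many isolated points, we may assume that $|T|\geq 3$. Let $P\subseteq\mathbb R^3$ be a pseudo-arc. We only need that $P$ is a 1-dimensional continuum containing no arc. Fix distinct points $a,b\in P$ and put $P^*=P\setminus\{b\}$. For $k\in\mathbb N$, choose an arc $P_k$ from $a$ to $b$ in the open $1/k$-neighborhood of $P$ in $\mathbb R^3$.

A space is \textbf{admissible} if it is locally compact, separable, metrizable and at most 1-dimensional. A \textbf{ray} is a closed subset homeomorphic to $[0,\infty)$. We will construct an admissible space $W\supseteq T$ and a partition of $W$ into rays such that every arc in $W$ lies in one of these rays. The required broom will be the one-point compactification of $W$.

\subsubsection*{Two lemmas}

Recall that a map is perfect if it is closed and has compact fibers. Our first lemma is standard.

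\begin{lemma}\label{lemmaglue}
Let $H$ and $A$ be admissible, let $E\subseteq H$ be closed, and let $g:E\to A$ be a perfect surjection. Collapse each fiber of $g$ to a point. Then the quotient map $q$ is perfect and $q(H)$ is admissible. It contains $A=q(E)$ as a closed subspace, and $q$ maps $H\setminus E$ homeomorphically onto the complement of $A$.
\end{lemma}

\begin{proof}
For closed $F\subseteq H$, the set $q^{-1}q(F)=F\cup g^{-1}g(F\cap E)$ is closed. So $q$ is perfect, and the statements about $q(E)$ and its complement follow. Perfect maps preserve the class of locally compact separable metrizable spaces \cite[Sections 3.7 and 4.4]{EngelkingGT}. Both $A$ and its complement are $\sigma$-compact and at most 1-dimensional, so (D1) applies.
\end{proof}

The second lemma is a form of Hurewicz's theorem that compacta of dimension at most one are at most 2-to-1 images of 0-dimensional compacta.

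\begin{lemma}\label{lemmaparam}
Let $A$ be a nonempty compact metrizable space with $\dim A\leq1$, and let $F\subseteq A$ be finite. There are a 0-dimensional compact metrizable space $D$, a map $f:D\to A$ and pairwise disjoint compact sets $K_n\subseteq D$, $n\in\mathbb N$, such that
\begin{itemize}[noitemsep]
\item $f$ maps $S=D\setminus\bigcup_{n\in\mathbb N}K_n$ bijectively onto $A$,
\item $f$ is injective on $D\setminus S$, and $f(D\setminus S)\cap F=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose pairs $(F_n^0,F_n^1)$, $n\in\mathbb N$, of disjoint closed subsets of $A$ such that for any $x\neq y$ there is $n$ with $x\in F_n^0$ and $y\in F_n^1$. We construct closed sets $A_n^0,A_n^1$ covering $A$, with $A_n^0\cap F_n^1=\emptyset=A_n^1\cap F_n^0$, such that the sets $Q_n=A_n^0\cap A_n^1$ are at most 0-dimensional, pairwise disjoint, and disjoint from $F$.

At step $n$, the compact set $Q=F\cup Q_1\cup\dots\cup Q_{n-1}$ is at most 0-dimensional. Split it into disjoint closed sets $Q^0\supseteq Q\cap F_n^0$ and $Q^1\supseteq Q\cap F_n^1$. Then apply (D3) to $F_n^0\cup Q^0$ and $F_n^1\cup Q^1$.

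Now put
\begin{align*}
D&=\{(x,\sigma)\in A\times\{0,1\}^{\mathbb N}: x\in A_n^{\sigma_n}\text{ for all }n\},\\
K_n&=\{(x,\sigma)\in D: x\in Q_n,\ \sigma_n=1\},
\end{align*}
and $f(x,\sigma)=x$. The space $D$ is compact. Its projection to $\{0,1\}^{\mathbb N}$ is injective by the choice of the pairs, so $D$ is 0-dimensional. A point of $Q_n$ has exactly two preimages, one in $K_n$ and one in $S$. A point outside $\bigcup_nQ_n$ has a single preimage, which lies in $S$.
\end{proof}

\subsubsection*{The space $H$}

Let $D$ be a 0-dimensional compact metrizable space and let $K_n\subseteq D$, $n\in\omega$, be pairwise disjoint compact sets. Some of them may be empty. Write $D\setminus K_n$ as a disjoint union of compact open sets $U_{n,k}$, $k\in\mathbb N$, and put
\[
H^n=(K_n\times P)\cup\bigcup_{k\in\mathbb N}(U_{n,k}\times P_k)\subseteq D\times\mathbb R^3.
\]
A convergent sequence of points of $U_{n,k}\times P_k$ with $k\to\infty$ has its limit in $K_n\times P$. Hence $H^n$ is compact. By (D1) and (D2), it is at most 1-dimensional.

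In the disjoint sum of the spaces $H^n$, identify $(c,b)\in H^n$ with $(c,a)\in H^{n+1}$ for all $c\in D$ and $n\in\omega$. By Lemma \ref{lemmaglue}, the result is admissible. It has a natural projection $\pi$ onto $D$, and the sets $H^n$ form a locally finite closed cover of it.

Next, for all $n<m$, delete the points of $H^m$ that lie over $K_n$. The deleted set meets $H^m$ in the closed set
\[
\bigl(H^m\cap\pi^{-1}(K_0\cup\dots\cup K_{m-1})\bigr)\cup(K_m\times\{b\}),
\]
so it is closed. What remains is therefore an admissible space, which we call $H$.

We identify $D$ with the subset $D\times\{a\}$ of $H^0$. Let $B_n$ be the subset $K_n\times P^*$ of $H^n$. The sets $B_n$ are closed in $H$, pairwise disjoint and form a locally finite family, and $B_n\cap D=\emptyset$ for $n\geq1$. The fibers $H_c=H\cap\pi^{-1}(c)$ are closed and have the following form.
\begin{itemize}[noitemsep]
\item If $c\notin\bigcup_{n\in\omega}K_n$, then $H_c$ is a ray with end-point $c$.
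\item If $c\in K_n$ and $n\geq1$, then $H_c$ consists of $\{c\}\times P^*\subseteq B_n$ and an arc $I_c$ from $c$ to $(c,a)\in B_n$. These two sets meet only in $(c,a)$.
\item If $c\in K_0$, then $H_c=\{c\}\times P^*$.
\end{itemize}

\subsubsection*{The blocks $Y$ and $Z$}

To define $Y$, apply Lemma \ref{lemmaparam} to $T$ with $F=\emptyset$, and form $H$ with $K_0=\emptyset$. Let $Y$ be the quotient of $H$ given by Lemma \ref{lemmaglue} for $E=D$ and $g=f$. The \textbf{base} of $Y$ is $T$.

To define $Z$, apply Lemma \ref{lemmaparam} to $P$ with $F=\{a,b\}$. The points $a$ and $b$ have unique preimages $c_a,c_b\in S$. Form $H$ with $K_0=\{c_a\}$ and delete the fiber $H_{c_b}$. Consider the closed set
\[
E=(D\setminus\{c_b\})\cup B_0\subseteq H\setminus H_{c_b}.
\]
Define $g:E\to P^*$ as $f$ on $D\setminus\{c_b\}=f^{-1}(P^*)$ and as the projection on $B_0=\{c_a\}\times P^*$. Both maps are perfect, and they agree at the only common point $c_a$ of their closed domains. So $g$ is a perfect surjection. Let $Z$ be the quotient of $H\setminus H_{c_b}$ given by Lemma \ref{lemmaglue}. The \textbf{base} of $Z$ is $P^*$.

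In both blocks, the sets $B_n=K_n\times P^*$, $n\in\mathbb N$, embed as closed sets. We call them \textbf{slots}. They are pairwise disjoint, miss the base, and form a locally finite family. We write $K_n^Y$ and $K_n^Z$ when we need to distinguish the two blocks.

\subsubsection*{The rays of a block}

Let $A$ denote the base of the block. Put $A'=T$ in the case of $Y$, and $A'=P^*\setminus\{a\}$ in the case of $Z$. For $c\in f^{-1}(A')$, the quotient map embeds $H_c$ as a closed set that meets $A$ only in $f(c)$. We keep the name $H_c$ for this set.

Let $x\in A'$ and let $s$ be its preimage in $S$. If $x$ has no other preimage, put $R_x=H_s$. If $x$ has a second preimage $c$, put $R_x=H_s\cup I_c$. In both cases $R_x$ is a ray. The \textbf{rays of the block} are the sets $R_x$, $x\in A'$. They have the following properties.
\begin{enumerate}[label=(B\arabic*),noitemsep]
\item They are pairwise disjoint, and each meets the base in exactly one point.
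\item The points not covered by them are exactly the points of $K_n\times(P^*\setminus\{a\})\subseteq B_n$, $n\in\mathbb N$, and, in the case of $Z$, the point $a$ of the base.
\item Every arc in the block lies in one of them.
\end{enumerate}

Properties (B1) and (B2) are read off from the list of fibers. To prove (B3), let $J$ be an arc in the block. The projection $\pi$ is well defined and continuous off $A$, with values in the 0-dimensional space $f^{-1}(A')$. Hence the closure of any component of $J\setminus A$ lies in a single set $H_c$, and so has at most one point in $A$. It follows that $J\cap A$ is connected. As $A$ contains no arc, $J\cap A$ has at most one point.

Consequently, there is $x\in A'$ such that $J\subseteq\bigcup\{H_c: f(c)=x\}$. This union is either $R_x$, or $R_x$ with a copy of $P^*$ attached at one point. Since $P^*$ contains no arc, $J\subseteq R_x$.

\subsubsection*{The space $W$}

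We index by finite sequences $s$ of positive integers, and $|s|$ is the length of $s$. Put $Y_\emptyset=Y$. For $s=(s_1,\dots,s_k)$ with $k\geq1$, put
\[
K_s=K^Y_{s_1}\times K^Z_{s_2}\times\dots\times K^Z_{s_k},\qquad Y_s=K_s\times Z.
\]
The space $Y_s$ is admissible by (D2). Its base is $K_s\times P^*$, its slots are the sets $K_s\times B_n$, and its rays are the sets $\{z\}\times R_x$ with $z\in K_s$. Since $K_s$ is totally disconnected, (B1) and (B3) hold for $Y_s$, and (B2) holds in each $\{z\}\times Z$. From now on we refer to all the spaces $Y_s$ as blocks.

For every $s$, including $s=\emptyset$, both the $n$-th slot of $Y_s$ and the base of $Y_{s^\frown n}$ are copies of $K_{s^\frown n}\times P^*$. Let $W$ be obtained from the disjoint sum of all blocks by identifying these two copies, for all $s$ and $n$.

In the disjoint sum, the union of all slots and the union of the bases of the blocks $Y_s$, $s\neq\emptyset$, are disjoint closed sets. We identify them by a homeomorphism, so Lemma \ref{lemmaglue} applies. Thus $W$ is admissible, and the blocks embed in $W$ as a locally finite family of closed sets. In particular, $T\subseteq W$.

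\subsubsection*{The rays of the blocks partition $W$}

A point that takes part in no identification belongs to one block only. By (B1) and (B2), it lies on exactly one ray of that block.

Any other point has the form $(z,y)\in K_{s^\frown n}\times P^*$ and belongs to exactly two blocks, $Y_s$ and $Y_{s^\frown n}$. By (B2), it lies on a ray of $Y_s$ if and only if $y=a$, and on a ray of $Y_{s^\frown n}$ if and only if $y\neq a$. So it also lies on exactly one ray.

\subsubsection*{Every arc in $W$ lies in a ray of a block}

Put $W_k=\bigcup_{|s|\leq k}Y_s$. By local finiteness, $W_k$ is closed, and every arc in $W$ lies in some $W_k$. We prove by induction that each arc in $W_k$ lies in a ray of a block $Y_s$ with $|s|\leq k$. For $k=0$ this is (B3).

Let $J$ be an arc in $W_{k+1}$, and put $V=\bigcup_{|s|=k+1}Y_s$. The blocks in this union are pairwise disjoint and form a locally finite closed family. So by (B3), every arc in $V$ lies in a ray of one of them. By (B1), such a ray meets $W_k$ in only one point. The closure of a component of $J\setminus W_k$ is an arc in $V$, so it has at most one point in $W_k$. Hence $J\cap W_k$ is connected.

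If $J\cap W_k$ has at most one point, then $J\subseteq V$ and we are done. Otherwise $J\cap W_k$ is an arc, and it lies in a ray of a block $Y_s$ with $|s|\leq k$. If this arc were not the whole of $J$, one of its end-points would also lie on an arc in $V$, and hence on a ray of a block with index of length $k+1$. This is impossible, since the rays are pairwise disjoint. So $J\subseteq W_k$, and the induction is complete.

\subsubsection*{The broom $X$}

Let $X=W\cup\{t\}$ be the one-point compactification of $W$. It is compact and metrizable, and $\dim X\leq1$ by (D1). For each ray $R$ of a block, $R$ is closed in $W$, so $R\cup\{t\}$ is an arc with end-point $t$. These arcs form a system of legs, and there are at least $|T|\geq3$ of them. Thus $X$ is a broom containing $T$.

Every arc in $X\setminus\{t\}$ lies in a leg. By Lemma \ref{lemmanocircle}, $X$ contains no simple closed curve and has the fixed point property. \qed

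\section{Concluding remarks and questions}

\begin{remark}\label{remarkscope}
Let $f$ map the Cantor set onto a continuum $T$. Every nondegenerate subcontinuum of $T$ contains a point with more than one preimage, since otherwise it would be homeomorphic to a subset of the Cantor set. Hence, if $T$ satisfies the hypothesis of the main theorem of \cite{Vejnar}, then every family of pairwise disjoint nondegenerate subcontinua of $T$ is countable. This fails for the Sierpi\'nski carpet, the pseudo-arc and the Menger curve.
\end{remark}

\begin{remark}
Section \ref{sectionmenger} makes no use of dimension. It gives systems of legs, with any prescribed top, in the Hilbert cube and in all compact connected manifolds of dimension at least three. In Section \ref{sectionsurface}, the proof that maps to $S^1$ lift uses only that $X$ is a proper compact subset of $\Sigma$ with a system of legs. For example, a closed annulus has no system of legs.
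\end{remark}

\begin{remark}
By Theorem \ref{thmsurface}, the Sierpi\'nski carpet is not a broom. So the universal curve is a broom, while the universal plane curve is not.
\end{remark}

\begin{question}
Which locally connected 1-dimensional continua are brooms?
\end{question}

\begin{remark}
As noted in \cite{Vejnar}, a broom retracts onto each simple closed curve that it contains, and then it fails to have the fixed point property. Together with Lemma \ref{lemmanocircle}, this shows that a broom has the fixed point property if and only if it contains no simple closed curve. Such a broom is uniquely arc-wise connected and has exactly one point that is the top of a simple triod. By Theorem \ref{thmfpp}, these properties still do not make it a fan.
\end{remark}

\begin{question}
Which 1-dimensional compacta embed in a broom with the fixed point property?
\end{question}

\begin{thebibliography}{99}

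\bibitem{phans}
I.~Bani\v{c} et al., \emph{Fans, phans and pans}, preprint. The problem number is quoted from \cite{Vejnar}.

\bibitem{Bestvina}
M.~Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. 71 (1988), no.~380.

\bibitem{Bing}
R.~H.~Bing, \emph{Partitioning a set}, Bull. Amer. Math. Soc. 55 (1949), 1101--1110.

\bibitem{Borsuk}
K.~Borsuk, \emph{A theorem on fixed points}, Bull. Acad. Polon. Sci. Cl. III 2 (1954), 17--20.

\bibitem{BorsukBrooms}
K.~Borsuk, \emph{A countable broom which cannot be imbedded in the plane}, Colloq. Math. 10 (1963), 233--236.

\bibitem{EngelkingDim}
R.~Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{EngelkingGT}
R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, Princeton, 1941.

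\bibitem{Kuratowski}
K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, New York, 1968.

\bibitem{Lipham}
D.~S.~Lipham, \emph{On a local property of fences and fans}, arXiv:2508.03530, 2025.

\bibitem{Moise}
E.~E.~Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, New York, 1977.

\bibitem{Mycielski}
J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{Nadler}
S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Vejnar}
B.~Vejnar, \emph{The converse to Borsuk's result on fans fails}, arXiv:2604.12517, 2026.

\bibitem{Young}
G.~S.~Young, Jr., \emph{The introduction of local connectivity by change of topology}, Amer. J. Math. 68 (1946), 479--494.

\end{thebibliography}

\end{document}
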